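\documentclass[11pt]{amsart}
\usepackage[letterpaper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{IntroTheorem}{Theorem}
\renewcommand{\theIntroTheorem}{\Alph{IntroTheorem}}
\newtheorem{IntroCorollary}[IntroTheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\sm}{\smallsetminus}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SH}{SH}
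\DeclareMathOperator{\GW}{GW}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hyp}{Hyp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\chr}{char}

\begin{document}

\title{Sections of symplectic Stiefel varieties and the level of a field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X_r(n)$ denote the symplectic Stiefel variety $\Sp_{2n}/\Sp_{2n-2r}$ over a field $k$. We determine exactly when the projection $X_r(n)\to X_j(n)$ has a section, which settles the symplectic form of a question of M.~Raynaud over every field. The answer is not the one given by topology. It changes in characteristic $2$, and in the other characteristics it depends on the least number of squares in $k$ that sum to $-1$. For example, $X_3(1440)\to X_1(1440)$ has a section if and only if $-1$ is a sum of four squares in $k$. As a consequence, we determine how many hyperbolic planes split off the universal stably hyperbolic symplectic modules.
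\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field, and let $\HH$ denote the symplectic plane over $k$. For $1\le r\le n$, we write $X_r(n)$ for the \emph{symplectic Stiefel variety} $\Sp_{2n}/\Sp_{2n-2r}$, whose points are the isometric embeddings $\HH^r\to\HH^n$. If $1\le j<r$, restriction to $\HH^j$ defines a projection
\[
  p\colon X_r(n)\to X_j(n).
\]
This paper determines the triples $(j,r,n)$ for which $p$ has a section.

The corresponding question for the varieties $\GL_n/\GL_{n-r}$ goes back to Raynaud \cite{Ray}. It involves the \emph{James numbers} $b_m$, whose $\ell$-adic valuations are
\[
  \nu_\ell(b_m)=\max\{\,i+\nu_\ell(i) \mid 1\le i\le (m-1)/(\ell-1)\,\},
\]
the maximum of the empty set being $0$. For $j=1$, Raynaud showed that $b_r\mid n$ is necessary in characteristic $0$, and Gant and Williams \cite{GW1,GW2} showed that it is sufficient over $\overline{\Q}$. For $j\ge2$, Gant \cite{Gant} excluded a section in almost all cases over any field. Less is known for the symplectic group. Raynaud, and later Primozic \cite{Pri}, used Steenrod operations to exclude sections in certain cases, such as that of $\Sp_{2n}\to\Sp_{2n}/\Sp_{2n-2}$. We know of no earlier existence theorem.

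In all of this work, the answer agrees, or is expected to agree, with the answer for the compact Stiefel manifolds. In the symplectic case the latter is due to Sigrist and Suter \cite{SS}: the quaternionic Stiefel manifold of $r$-frames has a section over $S^{4n-1}$ exactly when $n$ is divisible by a number $c_r$, which is $b_{2r}$ for some values of $r$ and $b_{2r}/2$ for the others. We show that, over a field, the choice between these two values is an arithmetic matter.

Recall that the \emph{level} $s(k)$ is the least number of squares in $k$ that sum to $-1$. It is a power of $2$, or is infinite when $k$ is formally real. Write $\nu=\nu_2$, and for $r\ge2$ put
\[
  \mu_r=\nu(b_{2r})-1=\max\{\,2i+\nu(i)\mid 1\le i<r\,\},\qquad
  \kappa_r(u)=\sum_{\substack{1\le i<r\\ 2i+\nu(i)=\mu_r}}u^i .
\]
Let $s_r$ be the largest $s\in\{1,2,4,\dots\}$ for which there is a polynomial $v\in\Z[u^2]$ with
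\begin{equation}\label{eq:sr}
  v(u)\equiv\kappa_r(u)\pmod{2,\ u^r},\qquad v(u^3-3u)\equiv v(u)\pmod{2s,\ u^r},
\end{equation}
and let $s_r=0$ if there is no such $s$. This is a finite system of linear congruences. Lemma \ref{lem:sr} shows that $s_r$ is finite and gives the following values.
\[
\begin{array}{c|ccccccccc}
 r&2&3&4&5&6&7&8&9&10\\ \hline
 s_r&0&4&0&32&0&64&0&1024&1024
\end{array}
\]

\begin{IntroTheorem}[cf. Theorems \ref{thm:j>1} and \ref{thm:j=1}]\label{thm:A}
Let $k$ be a field and let $1\le j<r\le n$. The projection $p\colon X_r(n)\to X_j(n)$ has a section over $k$ if and only if $j=1$ and $n$ is divisible by
\[
  c_r(k)=\begin{cases} b_{2r}/2&\text{if }\chr k=2\text{ or }s(k)\le s_r,\\ b_{2r}&\text{otherwise.}\end{cases}
\]
\end{IntroTheorem}

If $\chr k\neq2$ and $s(k)\le4$, then $c_r(k)$ is the number $c_r$ of Sigrist and Suter. Every other field departs from topology for some $r$.

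\begin{IntroCorollary}\label{cor:B}
Let $k$ be a field.
\begin{enumerate}
\item $X_2(12)\to X_1(12)$ has a section if and only if $\chr k=2$.
\item $X_3(1440)\to X_1(1440)$ has a section if and only if $-1$ is a sum of four squares in $k$.
\item For $a\ge1$, $r=2^a+1$ and $n=b_{2r}/2$, the map $X_r(n)\to X_1(n)$ has a section if and only if $s(k)\le 2^{2^a+a-1}$.
\end{enumerate}
\end{IntroCorollary}

The projection in (2) has a section over $\C$ and over every $\Q_\ell$, and it has a continuous section on real points, since $b_3=24$ divides $1440$. Nevertheless, it has no algebraic section over $\R$. The first two anomalies have known stable counterparts: the $2$-completed group $\pi_{3,2}$ of the sphere over $\F_2$ is $\Z/4$ rather than $\Z/8$ \cite{BHop}, and $\pi_{7,4}$ over $\R$ contains an element of order $32$ \cite{DI}. We do not settle the problem over $\Z$, where Theorem \ref{thm:A} shows that $b_{2r}\mid n$ is necessary.

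A section of $p$ is the same as a splitting of $r-j$ hyperbolic planes off the universal symplectic module $E$ with $E\perp\HH^j\cong\HH^n$. Theorem \ref{thm:A} is therefore a statement about stably free modules, which we record as Corollary \ref{cor:modules}. For instance, the stably free module of rank $22$ in (1) has a nonzero free summand if and only if $\chr k=2$.

Our proof begins, as in topology \cite{James}, by converting the case $j=1$ into the question of whether a Thom spectrum over the quaternionic projective space $\mathrm{HP}^{r-1}$ is trivial. The obstructions come from Adams operations. Those in algebraic $K$-theory give $b_{2r}/2\mid n$, and the level enters through the Witt part of Hermitian $K$-theory. To construct sections we follow the Becker--Gottlieb proof of the Adams conjecture \cite{BG}, which was adapted to motivic vector bundles, away from the characteristic, in \cite{AERY}. That linear statement misses precisely the factor of $2$ at issue, so we need Thom objects for \emph{quadratic} bundles. We obtain them from the additive convolution used in the theory of exponential motives \cite{GPL}. The further gain in characteristic $2$ arises because the tensor product of an odd number of symplectic spaces is then a quadratic space.

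\subsection{Overview}
Section \ref{sec:setup} fixes notation. Section \ref{sec:stiefel} reduces the case $j=1$ to a stable problem, and Section \ref{sec:arith} contains the $2$-adic arithmetic. The obstructions are found in Section \ref{sec:obs}, and Section \ref{sec:thom} shows that there are no others. Theorem \ref{thm:A} is proved in Section \ref{sec:sections}. Appendix \ref{sec:app} proves the suspension theorem that we need in positive characteristic.

\section{Setup}\label{sec:setup}

We use the motivic stable categories $\SH(S)$ and their six operations \cite{Hoy}. As in \cite{Gant}, a map of motivic spaces is \emph{$m$-connected} if its fibres are. Thom spectra define a homomorphism $\Th\colon K_0(S)\to\Pic\SH(S)$.

For every field $K$, the endomorphism ring of $\one\in\SH(K)$ is $\GW(K)$, by Morel's theorem \cite{Mor}, \cite[Theorem 10.12]{BHoy}. A map between Thom spectra of the same rank over $S$ thus has a \emph{degree} at each point of $S$, whose rank is a well-defined integer. Let $h=1+\langle-1\rangle$. For a prime $\ell$, we let $\SH(S)_\ell$ denote the localization of $\SH(S)$ that inverts all other primes and, if $\ell$ is odd, also inverts $h$.

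\begin{lemma}\label{lem:local}
Let $S$ be a smooth $k$-scheme. A map of Thom spectra over $S$ whose degree at every point has rank prime to $\ell$ is invertible in $\SH(S)_\ell$.
\end{lemma}

\begin{proof}
Pullback to the residue fields is conservative \cite[Proposition B.3]{BHoy}, so we may assume $S=\Spec K$. If $\ell$ is odd, the relation $ah=\operatorname{rank}(a)h$ shows that the localization of $\GW(K)$ is $\Z_{(\ell)}$. If $\ell=2$, then $\GW(K)_{(2)}$ is generated over $\Z_{(2)}$ by square roots of $1$. It is therefore local, and its residue map is the rank modulo $2$.
\end{proof}

\begin{lemma}\label{lem:transfer}
Let $S$ be a smooth $k$-scheme with a rational point $x$. Let $\pi\colon Y\to S$ be the complement of an $S$-smooth closed subscheme, possibly empty, in a smooth projective $S$-scheme. Suppose $Y_x$ is connected, with Euler characteristic prime to $\ell$. If $\pi^*\Th(V)\simeq\pi^*\Th(W)$ in $\SH(Y)_\ell$, then there is a map $\Th(V)\to\Th(W)$ in $\SH(S)$ whose degree at $x$ has rank prime to $\ell$.
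\end{lemma}

\begin{proof}
Thom spectra are compact, so clearing denominators gives a map $\pi^*\Th(V)\to\pi^*\Th(W)$ in $\SH(Y)$ whose degree along $Y_x$ has rank $d$ prime to $\ell$. Its adjoint is a map $\pi_\sharp\one\otimes\Th(V)\to\Th(W)$. By purity and Atiyah duality, $\pi_\sharp\one$ is dualizable, and we precompose with the Becker--Gottlieb transfer $\one\to\pi_\sharp\one$. The rank at $x$ may be computed in motivic cohomology. Since $H^{0,0}(Y_x,\Z)=\Z$, it equals $d\,\chi(Y_x)$.
\end{proof}

\section{Symplectic Stiefel varieties}\label{sec:stiefel}

Choose coordinates on $\HH^n$ in which the symplectic form is $\omega=\sum x_i\wedge y_i$. The standard embedding is the basepoint of $X_r(n)$. Remembering only the $x$-coordinates of an embedding defines an affine bundle $X_1(n)\to\A^{2n}\sm0$, so $X_1(n)\simeq S^{4n-1,2n}$.

We use two results of \cite{AHW}. First, there are $\A^1$-fibre sequences
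\[
  X_1(n-r+1)\to X_r(n)\to X_{r-1}(n).
\]
Second, on a smooth affine scheme, motivic homotopy classes of maps to $B\Sp_{2m}$ are the isomorphism classes of symplectic bundles of rank $2m$.

\subsection{Quaternionic projective spaces}
Let $P_r=\mathrm{HP}^{r-1}$ be the affine variety of nondegenerate planes in $\HH^r$, and let $U\cong U^\vee$ be its tautological bundle. It is pointed by $P_1=\Spec k$. Let $Z\subset P_r$ be the locus where $x_1,\dots,x_{r-1}$ vanish on $U$. The planes that are graphs over the last summand of $\HH^r$ form an open subset $O$ of $\Hom(\HH,\HH^{r-1})=\A^{2r-2}\times\A^{2r-2}$, where the first factor records the $x$-coordinates. We have $Z=0\times\A^{2r-2}\subset O$. The next lemma is due to Panin and Walter \cite[\S3]{PW1}.

\begin{lemma}\label{lem:cells}
The inclusion $P_{r-1}\to P_r\sm Z$ is an $\A^1$-equivalence, compatibly with $U$.
\end{lemma}

\begin{proof}
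Let $B\to P_r\sm Z$ be the affine bundle of tuples $y_1',\dots,y'_{r-1}\in U^\vee$ with $\sum_{i<r}x_i\wedge y_i'=\omega|_U$. It has a tautological section over $P_{r-1}$. Replace $y_i$ by $(1-t)y_i+ty_i'$ for $i<r$ and $y_r$ by $(1-t)y_r$, and then scale $x_r$ to $0$. This deforms the projection of $B$ to a map into $P_{r-1}$, through isometric embeddings of $U$, and is stationary on the tautological section.
\end{proof}

Write $\pi\colon P_r\to\Spec k$ for the structure map and $nU=U^{\oplus n}$, and put
\[
  D_r=\Sigma^{-1}\pi_*\Th(nU)\in\SH(k).
\]
By Lemma \ref{lem:cells}, $\pi_\sharp\Th(-nU)$ is a finite cell spectrum, and $\Sigma D_r$ is its dual. Restriction gives maps $D_r\to D_{r-1}$, and $D_1=S^{4n-1,2n}$. We define an ideal
\[
  \dd(r,n)=\operatorname{im}\big([S^{4n-1,2n},D_r]\to[S^{4n-1,2n},D_1]\big)\subseteq\GW(k).
\]
It consists of the degrees at the basepoint of the maps $\Th(\OO^{2n})\to\Th(nU)$ in $\SH(P_r)$.

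\subsection{The comparison map}
If $f\colon\HH^r\to\HH^n$ is an isometric embedding, then $(x_1f,\dots,x_nf)$ is nonzero on every nondegenerate plane. This defines a map $X_r(n)\times P_r\to nU\sm0$ over $P_r$. Taking cofibres of the projections to $P_r$ and passing to adjoints, we obtain
\[
  g_r\colon X_r(n)\to\Omega^\infty D_r .
\]
These maps are compatible as $r$ varies, and $g_1$ is the stabilization map of $S^{4n-1,2n}$.

\begin{proposition}\label{prop:fibres}
Let $n'=n-r+1$. The map $\Sigma^\infty X_1(n')\to\fib(D_r\to D_{r-1})$ induced by $g_r$ and $g_{r-1}$ is an equivalence.
\end{proposition}

\begin{proof}
The fibre $X_1(n')$ consists of the embeddings that are standard on $\HH^{r-1}$. For such an embedding, the section of $nU$ is
\[
  (x_1,\dots,x_{r-1},\phi\circ\mathrm{pr})|_U,
\]
where $\mathrm{pr}$ is the projection to the last plane and $\phi$ is the image of the embedding under the equivalence $X_1(n')\to\A^{2n'}\sm0$. The formula makes sense for every $\phi\in\A^{2n'}$. The resulting section over $\A^{2n'}\times P_r$ vanishes exactly on $0\times Z$, and over $P_{r-1}$ it is independent of $\phi$.

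Trivialize $U$ on $O$ by $\mathrm{pr}$. By Lemma \ref{lem:cells} and excision, the suspension of $\fib(D_r\to D_{r-1})$ is the spectrum of maps from $O/(O\sm Z)$ to $S^{4n,2n}$. The map in the statement is thus adjoint to
\[
  \frac{\A^{2n'}}{\A^{2n'}\sm0}\wedge\frac{O}{O\sm Z}\longrightarrow\frac{\A^{2n}}{\A^{2n}\sm0},\qquad(\phi,(x,y))\mapsto(x,\phi).
\]
This is an equivalence by excision and homotopy invariance.
\end{proof}

\begin{proposition}\label{prop:reduction}
If $p\colon X_r(n)\to X_1(n)$ has a section, then $\dd(r,n)=\GW(k)$. The converse holds if $k$ is perfect and $n\ge2r-1$.
\end{proposition}

\begin{proof}
For the first assertion, compose the section with $g_r$. For the converse, we may assume $r\ge2$. Theorem \ref{thm:susp} says that the stabilization map of $X_1(n')$ is $(4n'-4)$-connected. By Proposition \ref{prop:fibres} and induction, $g_r$ is $4(n-r)$-connected. Since $4(n-r)\ge2n-2$, every map $S^{4n-1,2n}\to\Omega^\infty D_r$ lifts to $X_r(n)$. We obtain $\sigma\colon X_1(n)\to X_r(n)$ such that $p\sigma$ has degree $1$, and so is homotopic to the identity.

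Let $E$ be the orthogonal complement of the universal plane over $X_1(n)$. The map $\sigma$ lifts the classifying map of $E$ to $B\Sp_{2n-2r}$. As $X_1(n)$ is smooth and affine, $E$ has an orthogonal summand $\HH^{r-1}$. An embedding $\HH^{r-1}\to E$ is a section of $p$.
\end{proof}

\section{The numbers $s_r$}\label{sec:arith}

Put $z=t+t^{-1}-2$ and $u=z+2$. Let $\psi^m$ be the endomorphism of $\Z[z]$ induced by $t\mapsto t^m$, so that
\[
  \psi^2z=z(z+4),\qquad\psi^3z=z(z+3)^2,\qquad\psi^3u=u^3-3u .
\]
Writing $t=e^\theta$, we have a power series $A=\theta^2/z\in1+z\Q[[z]]$, which satisfies
\begin{equation}\label{eq:A}
  \psi^mA/A=m^2z/\psi^mz .
\end{equation}
Let $M_r=z\Z_{(2)}[z]/(z^r)$. On this module, $\psi^m$ is triangular with diagonal entries $m^{2i}$ for $1\le i<r$.

\begin{lemma}\label{lem:arith}
Suppose $\nu(n)\ge\mu_r$. Put $\varepsilon=1$ if equality holds, and $\varepsilon=0$ otherwise.
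\begin{enumerate}
\item Modulo $z^r$, the series $A^n$ lies in $1+\varepsilon\kappa_r(z)+2M_r$.
\item There is $f\in\varepsilon\kappa_r(z)+2M_r$ with $(\psi^3-1)f=2nz$.
\item The cokernel of $\psi^3-1$ on $M_r$ is killed by $2^{\mu_r+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:A}, $A/\psi^2A=1+z/4$. Since $\psi^2$ is $2$-adically topologically nilpotent,
\[
  A=\prod_{a\ge0}\psi^{2^a}(1+z/4),\qquad\text{where }\psi^2(1+z/4)=(1+z/2)^2 .
\]
For $1\le i<r$, the coefficients of $z^i$ in $(1+z/4)^n$ and in $n\log(1+z/4)$ have valuation $\nu(n)-\nu(i)-2i$. Those in $(1+z/2)^{2n}$ and in $2n\log(1+z/2)$ have valuation $\nu(n)+1-\nu(i)-i\ge2$. This proves (1). It also shows that $L=n\log A$ satisfies
\[
  L\in\varepsilon\kappa_r(z)+2M_r,\qquad\psi^2L\in4M_r .
\]

Put $\lambda=(1-\tfrac12\psi^2)L$, so that $\lambda\equiv L$ modulo $2M_r$. By \eqref{eq:A}, we have $(\psi^3-1)\lambda=-2nw$, where
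\[
  w=\frac12\log\frac{(1+z/3)^2}{\psi^2(1+z/3)} .
\]
The fraction lies in $1+2M_r$, so $w\in M_r$. The linear coefficient of $w$ is $-1/3$.

The $\psi^mz$ with $1\le m<r$ form a basis of $M_r$, so $w=\Theta z$ for an operator $\Theta=\sum w_m\psi^m$ with $w_m\in\Z_{(2)}$. Each diagonal entry $\sum w_mm^{2i}$ of $\Theta$ is congruent modulo $2$ to $\sum w_mm^2=-1/3$. Hence $\Theta$ is invertible, and $f=-\Theta^{-1}\lambda$ satisfies $(\psi^3-1)f=2nz$.

It remains to find $f$ modulo $2$. For $m$ even, $\psi^mL\in2M_r$. For $m$ odd, \eqref{eq:A} gives $\psi^mL-L\in n\log(1+M_r)\subseteq2M_r$. Since $\sum_{m\text{ odd}}w_m$ is a unit, $\Theta$ fixes $L$ modulo $2$, and so $f\equiv L$. This proves (2). Applying the operations $\psi^m$ to (2) with $n=2^{\mu_r}$ gives (3).
\end{proof}

Let $R=\lceil r/2\rceil$, and let $M'=u^2\Z_{(2)}[u^2]/(u^r)$, on which $\psi^3$ acts by $u\mapsto u^3-3u$. The element $-u^2$ transforms under $\psi^3$ exactly as $z$ does, so the substitution $z\mapsto-u^2$ is a $\psi^3$-equivariant isomorphism
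\begin{equation}\label{eq:M'}
  M_R\cong M' .
\end{equation}
In \eqref{eq:sr}, we may equally well take $v\in M'$.

\begin{lemma}\label{lem:sr}
If $\mu_r=2r-2$, then $s_r=0$. Otherwise $4\le s_r\le2^{\mu_R}$, with $s_r=2^{\mu_R}$ whenever $\kappa_r(u)=\kappa_R(u^2)$.
\end{lemma}

\begin{proof}
We always have $\mu_r\ge2r-2$. If equality holds, then $r-1$ is odd and $u^{r-1}$ occurs in $\kappa_r$, so no even polynomial is congruent to $\kappa_r$.

Suppose $\mu_r\ge2r-1$. Then every exponent $i$ in $\kappa_r$ is even, and
\[
  (\psi^3-1)u^i=(3^i-1)u^i+\sum_{a\ge1}\binom ia(-3)^{i-a}u^{i+2a}.
\]
If $i+2a<r$, then $2i+\nu(i)\ge2r-1$ forces $\nu(i)\ge4a+1$. Every coefficient below $u^r$ is therefore divisible by $8$, and $v=\kappa_r$ shows that $s_r\ge4$.

If $v\in M'$ satisfies \eqref{eq:sr}, then $2^{\mu_R+1}v\in2sM'$ by Lemma \ref{lem:arith}(3) and \eqref{eq:M'}. As $v\notin2M'$, we have $s\le2^{\mu_R}$. For the last assertion, take for $v$ the element $f\in M_R$ of Lemma \ref{lem:arith}(2), with $n=2^{\mu_R}$.
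\end{proof}

The last case of the lemma applies to $r=7$, to $r=10$, and to $r=2^a+1$, where it gives $s_r=2^{2^a+a-1}$. Since $b_4=24$ and $b_6=2880$, Corollary \ref{cor:B} follows from Theorem \ref{thm:A}.

\section{$K$-theoretic obstructions}\label{sec:obs}

\subsection{Algebraic $K$-theory}
By \cite{PW1}, we have $K_0(P_r)=\Z[z]/(z^r)$ with $z=[U]-2$, and $\mathrm{CH}^*(P_r)=\Z[\theta^2]/(\theta^{2r})$, where $\pm\theta$ are the Chern roots of $U$. The Chern character is a map of motivic ring spectra \cite{Rio}. It sends $z$ to $2\cosh\theta-2$, and it sends the $K$-theory Thom class of $U$ to $A^{-1}$ times the Thom class in rational motivic cohomology.

\begin{proposition}\label{prop:K}
If $\dd(r,n)=\GW(k)$, then $b_{2r}\mid2n$.
\end{proposition}

\begin{proof}
A map $\Th(\OO^{2n})\to\Th(nU)$ of degree $1$ preserves the Thom class in motivic cohomology, because $H^{0,0}(P_r,\Z)=\Z$. Pulling back the $K$-theory Thom class shows that $A^{-n}\in\Z[z]/(z^r)$. With $y=t-1$, we have $z=y^2/(1+y)$ and
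\[
  A^{-n}=(1+y)^{-n}\big(y/\log(1+y)\big)^{2n}.
\]
So the coefficients of $(y/\log(1+y))^{2n}$ in degrees below $2r$ are integers. By Atiyah and Todd \cite{AT}, this is equivalent to $b_{2r}\mid2n$.
\end{proof}

\begin{proposition}\label{prop:32}
For $n\ge3$, the projection $X_3(n)\to X_2(n)$ has no section.
\end{proposition}

\begin{proof}
We first split the map $\Sigma^\infty X_2(n)\to D_2$. Write $X_1(n)\simeq\Sigma S$ with $S=S^{4n-2,2n}$, and let $C$ be the cofibre of $S\to\Omega X_1(n)\to X_1(n-1)$. There is a canonical map $C\to X_2(n)$ that extends the inclusion of the fibre and induces the equivalence $\Sigma S\to X_1(n)$. By Proposition \ref{prop:fibres}, the composite $\Sigma^\infty C\to D_2$ is an equivalence.

Suppose $X_3(n)\to X_2(n)$ has a section. After conjugating by an element of $\Sp_{2n-4}(k)$, we may assume it is pointed. Then $D_3\to D_2$ has a section. Dually, the Thom spectrum of $-nU$ over $P_3$ retracts onto the Thom spectrum over $P_2$.

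Denote the cohomological Thom class of $-nU$ by $\theta^{-2n}$. For degree reasons, the retraction sends $\theta^{2i-2n}$ to $\theta^{2i-2n}$ for $i=0,1$. The $K$-theory lattice over $P_3$ is spanned by $z^{-n}$, $z^{1-n}$ and $z^{2-n}=\theta^{4-2n}$. It follows that the coefficients of $\theta^{4-2n}$ in $z^{1-n}$ and in $z^{-n}$ are integers. From $z=\theta^2(1+\theta^2/12+\theta^4/360+\cdots)$, these coefficients are
\[
  \frac{1-n}{12}\qquad\text{and}\qquad\frac{n(5n+1)}{1440}.
\]
The first forces $n\equiv1\pmod4$. Then $n(5n+1)\equiv2\pmod4$, so the second is not an integer.
\end{proof}

\subsection{Hermitian $K$-theory}\label{sec:herm}
Suppose $\chr k\neq2$. Let $\GW^\pm=\GW^+\oplus\GW^-$ denote the Grothendieck--Witt ring of symmetric and symplectic bundles. Put $\tau=[\HH]$, $u=[U]$ and $z=u-\tau$, so that $\tau^2=2h$. Hermitian $K$-theory has Thom classes for symplectic bundles, and $\GW^\pm(P_r)=\GW^\pm(k)[z]/(z^r)$ \cite{PW1,PW2}. Thus
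\begin{equation}\label{eq:GW}
  \GW^+(P_r)=\bigoplus_{\substack{0\le i<r\\ i\text{ even}}}\GW(k)\,z^i\ \oplus\bigoplus_{\substack{0\le i<r\\ i\text{ odd}}}\Z\,\tau z^i .
\end{equation}
An element $\xi$ of this ring has an underlying class $|\xi|\in K_0(P_r)$, and a reduction $\bar\xi\in W(k)[u^2]/(u^r)$ modulo $h$ and $\tau$. Since $\GW(k)=\Z\times_{\Z/2}W(k)$, the map $\xi\mapsto(|\xi|,\bar\xi)$ is injective. Its image consists of the pairs in which, for each $i$, the coefficients of $z^i$ and of $u^i$ have the same image in $\Z/2$.

The Adams operation $\psi^3$ on $\GW^\pm(P_r)$ fixes $\GW^\pm(k)$ and sends $u$ to $u^3-3u$. Fasel and Haution \cite{FH} construct a multiplicative stable operation on Hermitian $K$-theory with $3$ inverted. It acts on $\GW^{2i}_0$ as $(3\tau^2-3)^{-i}\psi^3$, where $3\tau^2-3$ is the factor by which $\psi^3$ multiplies $z$ on $\mathrm{HP}^1$. Restricting to the zero section over $\mathrm{HP}^\infty$ shows that it multiplies the Thom class of $U$ by
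\[
  \varrho=\frac{u^2+\tau u+\tau^2-3}{3\tau^2-3},\qquad\text{with}\quad|\varrho|=(1+z/3)^2,\quad\bar\varrho=1-u^2/3 .
\]

\begin{proposition}\label{prop:GW}
Suppose $\chr k\ne2$ and $\nu(n)=\mu_r$. If $\dd(r,n)=\GW(k)$, then $s(k)\le s_r$.
\end{proposition}

\begin{proof}
Pull back the Thom class of $nU$ along a map of degree $1$, and let $\xi\in\GW^+(P_r)$ be the inverse of the result. It has constant term $1$, and $\psi^3\xi=\varrho^{-n}\xi$ after inverting $3$. This equation and \eqref{eq:A} give $|\xi|=A^n$, so $|\xi|\equiv1+\kappa_r(z)$ modulo $2$ by Lemma \ref{lem:arith}(1). Therefore $\kappa_r$ is an even polynomial, and $\bar\xi\equiv1+\kappa_r(u)$ modulo the fundamental ideal $I\subset W(k)$.

Let $\xi_0=A(-u^2)^{n/2}$. By \eqref{eq:A} and \eqref{eq:M'}, we have $\psi^3\xi_0=\bar\varrho^{-n}\xi_0$. Taking even $i$ in the definition of $\mu_r$ shows that $\mu_r\ge\mu_R+3$, so $\xi_0\in1+2M'$ by Lemma \ref{lem:arith}(1). Hence
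\[
  v=\bar\xi\,\xi_0^{-1}-1\in W(k)\otimes M'
\]
is fixed by $\psi^3$ and is congruent to $\kappa_r(u)$ modulo $I$.

Choose bases $(m_i)$ and $(m_i')$ of $M'$ with $(\psi^3-1)m_i=2^{e_i}m_i'$, and write $v=\sum v_i\otimes m_i$. Then $2^{e_i}v_i=0$ in the local ring $W(k)_{(2)}$. Let $J$ be the set of $i$ with $v_i\notin I_{(2)}$; it is nonempty because $\kappa_r\ne0$. For $i\in J$, the element $v_i$ is a unit, so $2^{e_i}=0$ in $W(k)_{(2)}$. The additive order of $1$ in $W(k)$ is $2s(k)$ \cite{Lam}. Thus $s(k)$ is finite, and $2s(k)\mid2^{e_i}$ for all $i\in J$. The element $\sum_{i\in J}m_i$ now satisfies \eqref{eq:sr} with $s=s(k)$.
\end{proof}

\section{Trivializing Thom spectra}\label{sec:thom}

We now produce elements of $\dd(r,n)$, one prime at a time. The field $k$ is arbitrary.

\subsection{Odd primes}

\begin{proposition}\label{prop:odd}
Let $\ell$ be an odd prime. If $b_{2r}\mid2n$, then $\dd(r,n)$ contains an element of rank prime to $\ell$.
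\end{proposition}

\begin{proof}
The projective bundle $\PP(U)$ maps to $\PP^{2r-1}$, and $[U]=[\OO(1)]+[\OO(-1)]$ on it. For $g>0$ prime to $\ell$, the $g$-th power map $\OO(i)\to\OO(gi)$ induces a map of Thom spectra whose degree has rank $g$. By Lemma \ref{lem:local}, the homomorphism
\[
  \Th\colon\tilde K_0(\PP^{2r-1})\to\Pic\SH(\PP(U))_\ell
\]
factors through the quotient by the images of all these $\psi^g-1$. This quotient is a finite $\ell$-group, because for each prime $g\ne\ell$ the determinant of $\psi^g-1$ is prime to $g$. It is the $\ell$-primary part of $J(\C\PP^{2r-1})$, in which $[\OO(\pm1)]-1$ is killed by $b_{2r}$ \cite{Ada,AW}. So $\Th(nU)$ and $\Th(\OO^{2n})$ are equivalent in $\SH(\PP(U))_\ell$. Lemma \ref{lem:transfer} applies, since $\chi(\PP^1)=2$.
\end{proof}

\subsection{Reduction to the normalizer of a torus}
Let $N\subset\SL_2$ be the normalizer of the diagonal torus, and let $Y$ be the quotient by $N$ of the symplectic frame bundle of $U$. This smooth affine scheme parametrizes unordered decompositions of $U$ into two lines. It is the complement of the reduced discriminant in a $\PP^2$-bundle over $P_r$. The discriminant is fibrewise a smooth conic, or a line in characteristic $2$. So the fibres of $Y\to P_r$ have Euler characteristic $1$.

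Let $V_m$ be the rank $2$ bundle on $Y$ associated with the representation
\[
  \operatorname{diag}(t,t^{-1})\cdot(a,b)=(t^ma,t^{-m}b),\qquad w\cdot(a,b)=((-1)^mb,a),
\]
where $w\in N$ is the standard Weyl element. Thus $V_1=U$. If $m$ is even or $\chr k=2$, we equip $V_m$ with the invariant quadratic form $ab$.

Let $\GW^q(Y)$ be the Grothendieck group of nonsingular quadratic bundles on $Y$, and write $\Hyp(V)=V\oplus V^\vee$ for the hyperbolic bundle on $V$. A tensor product of $i\ge2$ symplectic bundles, with $i$ even or $\chr k=2$, has a unique quadratic form that vanishes on pure tensors and whose polar form is the product of the symplectic forms. For two factors it is
\[
  \sum_a e_a\otimes v_a\longmapsto\sum_{a<b}\omega(e_a,e_b)\,\omega(v_a,v_b),
\]
where $(e_a)$ is a local basis of the first factor. The general case follows by grouping the other factors, whose product is alternating.

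Let $e_\pm$ be the standard basis of the representation $V_1$. If $e$ is a tensor product of $i\ge1$ such vectors, then $\omega^{\otimes i}(e,we)=1$, and $e,we$ span a copy of some $V_m$. These planes form an orthogonal decomposition of $U^{\otimes i}$. Now let $\Phi\in u\Z[u]$, and write $\Phi(t+t^{-1})=\sum_{m\ge0}\gamma_m(t^m+t^{-m})$. For odd $g$, the polynomial $\psi^g\Phi$ again lies in $u\Z[u]$, and we conclude that
\begin{equation}\label{eq:Vm}
  (\psi^g\Phi-\Phi)(U)=\sum_m\gamma_m\big([V_{gm}]-[V_m]\big).
\end{equation}
This holds in $K_0(Y)$. It also holds in $\GW^q(Y)$ if $\Phi$ is even or $\chr k=2$.

\begin{lemma}\label{lem:linear}
For odd $g>0$, we have $\Th(V_m)\simeq\Th(V_{gm})$ in $\SH(Y)_2$. The order of $\Th([U]-2)$ in $\Pic\SH(Y)_2$ is a power of $2$.
\end{lemma}

\begin{proof}
The map $(a,b)\mapsto(a^g,b^g)$ is $N$-equivariant, and its degree has rank $g^2$. So the first assertion follows from Lemma \ref{lem:local}. By \eqref{eq:Vm}, the homomorphism $\Th$ on $z\Z[z]/(z^r)$ kills the image of $\psi^g-1$ for every odd $g$. As in Proposition \ref{prop:odd}, the quotient by these images is a finite $2$-group.
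\end{proof}

\subsection{Thom objects of quadratic bundles}

\begin{proposition}\label{prop:quad}
There is a homomorphism $e$ from $\GW^q(Y)$ to an abelian group with the following properties.
\begin{enumerate}
\item For vector bundles $V$ and $W$, we have $e(\Hyp V)=e(\Hyp W)$ if and only if $\Th(V)\simeq\Th(W)$ in $\SH(Y)_2$.
\item If $m$ is even or $\chr k=2$, then $e(\langle c\rangle V_m)=e(\langle c\rangle V_{3m})$ for all $c\in k^\times$.
\end{enumerate}
\end{proposition}

\begin{proof}
All categories in this proof are localized at $2$. Let $\pi\colon\A^1_Y\to Y$ be the projection. Let $i$ and $i_1$ be the sections $0$ and $1$, and let $j$ be the open complement of $i$.

\textbf{The construction.} The homotopy category of $\SH(\A^1_Y)$ is symmetric monoidal under the convolution $F*F'=\mathrm{add}_!(F\boxtimes F')$, and $i_*$ is a monoidal functor into it \cite{GPL}. The \emph{constant} objects $\pi^*L$ form a thick subcategory. It is an ideal, since $F*\pi^*L\simeq\pi^*(\pi_!F\otimes L)$. Let $\mathcal E$ be the Verdier quotient. The exact functor $F\mapsto\fib(\pi_*F\to i_1^*F)$ kills constant objects and sends $i_*L$ to $L$. Hence
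\begin{equation}\label{eq:faithful}
  i_*L\cong i_*L'\text{ in }\mathcal E\quad\Longleftrightarrow\quad L\simeq L'.
\end{equation}

For a quadratic bundle $V$, regard its form as a morphism $q\colon V\to\A^1_Y$, and put $e(V)=q_!\one\in\mathcal E$. The K\"unneth formula gives $e(V\perp V')\cong e(V)*e(V')$.

Consider $\Hyp(W)=W\oplus W^\vee$. Over $W^\vee\sm0$, the map $(w,\xi)\mapsto(\xi(w),\xi)$ is a surjection of vector bundles onto $\A^1\times(W^\vee\sm0)$. So the open set $\{\xi\neq0\}$ contributes a constant object to $q_!\one$. The closed complement contributes $i_*\Th(-W)$. By localization,
\[
  e(\Hyp W)\cong i_*\Th(-W).
\]
Since $Y$ is affine, $V\perp\langle-1\rangle V\cong\Hyp(V)$, so every $e(V)$ is invertible. We obtain a homomorphism $e\colon\GW^q(Y)\to\Pic\mathcal E$, and (1) follows from \eqref{eq:faithful}.

\textbf{An extension from $\mathbb G_m$.} For $V$ of rank $2$, put $F(V)=\fib(q_!q^!\one\to\one)$. As $V$ and $\A^1_Y$ are smooth over $Y$, the object $q^!\one$ is the pullback of $\Th([V]-1)$. So in $\mathcal E$ we have
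\begin{equation}\label{eq:F}
  F(V)\cong i_*\Th([V]-1)*e(V).
\end{equation}

We claim that $i^!F(V)=0$. Compactify $q$ by the proper map $\bar q\colon\bar V\to\A^1_Y$, where
\[
  \bar V=\{q(v)=ty^2\}\subset\PP(V\oplus\OO)\times\A^1 .
\]
The boundary $\beta\colon\{y=0\}\to\bar V$ is finite \'etale over $\A^1_Y$, and $\bar q$ is smooth along it. Now $q_!q^!\one$ is the fibre of $\bar q_*\bar q^!\one\to\bar q_*\beta_*\beta^*\bar q^!\one$. The functor $i^!$ commutes with $\bar q_*$ and $\beta_*$ by base change. On the object $\bar q^!\one$ it also commutes with $\beta^*$, by purity, because the boundary is transverse to the fibre over $0$. Thus
\[
  i^!q_!q^!\one\simeq q_{0!}q_0^!i^!\one,
\]
where $q_0$ is the structure map of the cone $\{q=0\}$ over $Y$. Scaling contracts this cone to the zero section, so the counit $q_{0!}q_0^!i^!\one\to i^!\one$ is an equivalence. This proves the claim, and it follows that $F(V)\simeq j_*j^*F(V)$.

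\textbf{The proof of (2).} Let $V=\langle c\rangle V_m$ and $V'=\langle c\rangle V_{3m}$. The formula
\[
  \alpha(a,b)=(a^2/b,\ b^2/a)
\]
is $N$-equivariant and preserves $ab$. It defines a finite map of degree $3$ from $\{q\ne0\}\subset V$ to $\{q\neq0\}\subset V'$, over $\mathbb G_m\times Y$.

The counit $\alpha_!\alpha^!\to\mathrm{id}$ is a split epimorphism. Indeed, if $\chr k\ne3$, then $\alpha$ is \'etale. The composite $\mathrm{id}\to\alpha_*\alpha^*\simeq\alpha_!\alpha^!\to\mathrm{id}$ is then multiplication by an endomorphism of $\one$ of rank $3$, which is invertible by Lemma \ref{lem:local}. If $\chr k=3$, then $\alpha$ is a universal homeomorphism, and such maps induce equivalences on $\SH[1/3]$ by \cite{EK}.

Consequently $j^*F(V')$ is a summand of $j^*F(V)$, and so $F(V')$ is a summand of $F(V)$. Both are invertible in $\mathcal E$. Complementary summands of the unit have zero tensor product, so an invertible summand of an invertible object is the whole object. Hence $F(V)\cong F(V')$, and (2) follows from \eqref{eq:F} and Lemma \ref{lem:linear}.
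\end{proof}

\subsection{The prime $2$}
In characteristic $2$, the following Clifford multiplication replaces the computation \eqref{eq:GW}.

\begin{lemma}\label{lem:clifford}
Suppose $\chr k=2$ and $i\ge r\ge2$. Give $G=\HH\perp U$ the $\Z/2$-grading in which $\HH$ is even and $U$ is odd. The even and odd parts of $G^{\otimes i}$ are isometric quadratic bundles on $P_r$.
\end{lemma}

\begin{proof}
For $1\le a\le r$, let $c_a\colon\HH\to U$ be the orthogonal projection from the $a$-th summand of $\HH^r$, and let $c_a=0$ for $a>r$. Write $c_a^*$ for the adjoint. Then $c_ac_a^*$ and $c_a^*c_a$ are multiplication by $d_a=\det c_a$, and $\sum d_a=1$. The odd endomorphism $\gamma_a=c_a+c_a^*$ of $G$ is self-adjoint. It satisfies $\gamma_a^2=d_a$ and $\omega(\gamma_ag,g)=0$ for all $g$.

Let $\Gamma_a$ act on $G^{\otimes i}$ by $\gamma_a$ in the $a$-th factor, and put $\Gamma=\sum\Gamma_a$. The $\Gamma_a$ commute and $2=0$, so $\Gamma^2=1$. Being self-adjoint, $\Gamma$ preserves the polar form. If $g$ is a pure tensor, so is each $\Gamma_ag$, and
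\[
  q(\Gamma g)=\sum_{a<b}\omega^{\otimes i}(\Gamma_ag,\Gamma_bg)=0,
\]
because each term has a factor $\omega(\gamma_ag_a,g_a)$. By the uniqueness of $q$, the odd automorphism $\Gamma$ is an isometry.
\end{proof}

\begin{proposition}\label{prop:two}
If $c_r(k)\mid n$, then $\dd(r,n)$ contains an element of odd rank.
\end{proposition}

\begin{proof}
We have $\nu(n)\ge\mu_r$. Let $\varepsilon$ and $f$ be as in Lemma \ref{lem:arith}. We claim that, for some odd $d$, the class
\begin{equation}\label{eq:class}
  dn\big([\Hyp U]-[\Hyp\OO^2]\big)\in\GW^q(Y)
\end{equation}
is an integral combination of classes of the form $[\langle c\rangle V_{3m}]-[\langle c\rangle V_m]$ and $[\Hyp V_{3m}]-[\Hyp V_m]$.

Granting this, Proposition \ref{prop:quad} and Lemma \ref{lem:linear} show that $e$ kills \eqref{eq:class}. Hence $\Th(dnU)\simeq\Th(\OO^{2dn})$ in $\SH(Y)_2$. By the second part of Lemma \ref{lem:linear}, we may cancel $d$. Lemma \ref{lem:transfer} then proves the proposition.

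\textbf{Case 1: $\chr k\ne2$.} If $\varepsilon=0$, put $v=0$. If $\varepsilon=1$, then $s(k)\le s_r$, and we choose $v\in M'$ satisfying \eqref{eq:sr} with $s=s(k)$. In either case, the image of $v$ in $W(k)\otimes M'$ is fixed by $\psi^3$, and $f$ and $v$ have the same coefficients modulo $2$. By Section \ref{sec:herm}, there is $\xi\in\GW^+(P_r)_{(2)}$ with $|\xi|=f$ and $\bar\xi=v$. Comparing underlying classes and reductions gives
\[
  (\psi^3-1)\xi=n\tau z .
\]
Multiply by an odd integer $d$ to obtain an identity in $\GW^+(P_r)$. Since $\tau u=[\Hyp U]$ and $\tau^2=[\Hyp\OO^2]$, the right side pulls back to \eqref{eq:class}. The element $d\xi$ is an integral combination of constants, classes $\langle c\rangle u^i$ with $i>0$ even, and classes $\tau u^i=[\Hyp U^{\otimes i}]$ with $i$ odd. The claim follows from \eqref{eq:Vm}.

\textbf{Case 2: $\chr k=2$.} Define an additive map $\zeta$ from the polynomials in $\Z[u]$ with even constant term to $\GW^q(Y)$ by
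\[
  \zeta(2)=[\Hyp\OO],\qquad\zeta(u^i)=[U^{\otimes i}]\quad(i\ge1),
\]
where $U=V_1$. For $i\ge1$, we have $\HH\otimes U^{\otimes i}\cong\Hyp(U^{\otimes i})\cong U^{\otimes i}\perp U^{\otimes i}$, because $-1=1$. Hence $\zeta(2^au^i)=[\HH^{\otimes a}\otimes U^{\otimes i}]$ whenever $a+i\ge2$. Lemma \ref{lem:clifford} now says that $\zeta(z^i)=0$ for all $i\ge r$, where $z=u-2$.

Choose an odd $d$ such that $df$ is represented in $z\Z[z]$. Then $\zeta(2dnz)=\zeta((\psi^3-1)df)$. The left side is \eqref{eq:class}, and the claim again follows from \eqref{eq:Vm}.
\end{proof}

\section{The existence and nonexistence of sections}\label{sec:sections}

\subsection{The case of $j\ge2$}

\begin{theorem}\label{thm:j>1}
If $2\le j<r\le n$, then $X_r(n)\to X_j(n)$ has no section over any field.
\end{theorem}

\begin{proof}
A section would give a section of $X_{j+1}(n)\to X_j(n)$. Restricting to the embeddings that are standard on $\HH^{j-2}$, we would obtain a section of $X_3(n-j+2)\to X_2(n-j+2)$. This contradicts Proposition \ref{prop:32}.
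\end{proof}

\subsection{The case of $j=1$}

\begin{theorem}\label{thm:j=1}
Let $k$ be a field and let $2\le r\le n$. The projection $X_r(n)\to X_1(n)$ has a section over $k$ if and only if $c_r(k)\mid n$.
\end{theorem}

\begin{proof}
Suppose there is a section. Propositions \ref{prop:reduction} and \ref{prop:K} give $b_{2r}\mid2n$. If $b_{2r}\nmid n$, then $\nu(n)=\mu_r$, and Proposition \ref{prop:GW} shows that $\chr k=2$ or $s(k)\le s_r$. In all cases $c_r(k)\mid n$.

Conversely, suppose $c_r(k)\mid n$. Fields of odd characteristic have level at most $2$, and $s_r$ is either $0$ or at least $4$. So in positive characteristic, $c_r(k)$ is unchanged on passing to the prime field, and we may assume $k$ is finite. If $k$ is formally real, we may likewise assume $k=\Q$. Now $k$ is perfect and $n\ge2^{2r-2}\ge2r-1$. By Proposition \ref{prop:reduction}, it suffices to show that $\dd(r,n)$ lies in no maximal ideal of $\GW(k)$.

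Each maximal ideal is the kernel of the rank modulo a prime, or of a signature modulo an odd prime \cite{Lam}. The first kind is excluded by Propositions \ref{prop:odd} and \ref{prop:two}. The second kind occurs only for $k=\Q$, where $b_{2r}\mid n$ and hence $b_r\mid n$.

The real points of $P_r$ have the homotopy type of $\C\PP^{r-1}$, and $U$ realizes to the Hopf bundle. By \cite{AW}, the real realization of $\pi_\sharp\Th(-nU)$ has a stable map of degree $1$ to its bottom cell. By Bachmann's theorem \cite{Bac1}, real realization identifies the direct factor $\SH(\Q)[1/2]^-$ of $\SH(\Q)[1/2]$ with the classical stable category with $2$ inverted. As $\pi_\sharp\Th(-nU)$ is compact, some $2$-power multiple of this map is a real realization. So $\dd(r,n)$ contains an element whose signature is a power of $2$, which excludes the second kind.
\end{proof}

\subsection{Stably hyperbolic modules}
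Let $E_{n,j}$ be the orthogonal complement of the universal copy of $\HH^j$ over the coordinate ring of $X_j(n)$. Every symplectic module $E$ over a commutative $k$-algebra with $E\perp\HH^j\cong\HH^n$ is a base change of $E_{n,j}$. A symplectic module has a nonzero free summand exactly when it contains a hyperbolic plane. Theorem \ref{thm:A} thus takes the following form.

\begin{corollary}\label{cor:modules}
Let $k$ be a field and let $2\le r\le n$.
\begin{enumerate}
\item If $c_r(k)\mid n$, then every symplectic module $E$ over a commutative $k$-algebra with $E\perp\HH\cong\HH^n$ has an orthogonal summand $\HH^{r-1}$. Otherwise $E_{n,1}$ has no such summand.
\item The stably free module $E_{n,1}$ has a nonzero free summand if and only if $24\mid n$, or $12\mid n$ and $\chr k=2$.
\item For $2\le j<n$, the stably free module $E_{n,j}$ has no nonzero free summand.
\end{enumerate}
\end{corollary}

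\appendix

\section{A suspension theorem for punctured affine spaces}\label{sec:app}

In characteristic $0$, the following is a special case of the motivic Freudenthal theorem of Asok, Bachmann and Hopkins \cite{ABH}. We need it with no prime inverted over finite fields, so we include a proof. We claim no originality for the strategy. The model for $\mathbb G_m$-loops is Bachmann's \cite{Bac2}, it is applied to spheres in positive characteristic in \cite{BHop}, and the Quot schemes below are smooth versions of the varieties in Mitchell's filtration \cite{Mit}.

\begin{theorem}\label{thm:susp}
Let $k$ be a perfect field. For $m\ge5$, the unit map $\A^{m-1}\sm0\to\Omega^{2,1}(\A^m\sm0)$ is $(2m-6)$-connected. Consequently, for $m\ge4$, the stabilization map of $\A^m\sm0$ is $(2m-4)$-connected.
\end{theorem}

\begin{proof}
The second assertion follows from the first, since $\Omega^{2,1}$ lowers connectivity by at most $1$. Put $F=\Omega^{2,1}(\A^m\sm0)$. By \cite{Mor}, $F$ is $(m-3)$-connected, and the unit map is an isomorphism on the next homotopy sheaf, which is $\mathbf K^{MW}_{m-1}$. Let $T_m$ be the identity component of $\Omega^{1,1}\GL_m$. It is an $H$-space, and $F$ is the fibre of $T_{m-1}\to T_m$.

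\textbf{Step 1: bundles on $\PP^1$.} Consider the stack of rank $m$ bundles on $\PP^1$ with a trivialization along $\infty$. By Horrocks's theorem, such a bundle is trivial on both standard charts, Zariski locally on the base. The stack is therefore the double quotient of $\GL_m[t^{\pm1}]$ by $\GL_m[t]$ and by the kernel of $\GL_m[t^{-1}]\to\GL_m$. These two groups contract to $\GL_m$ and to the trivial group. The singular construction on $\GL_m$ computes its motivic localization on smooth affine schemes \cite{AHW}, so the stack is equivalent to $\Omega^{1,1}\GL_m$. Its degree $0$ part $\mathcal B_m$ is thus a model for $T_m$, compatibly as $m$ varies.

\textbf{Step 2: Quot schemes.} Let $Q^m_d$ be the smooth scheme whose points over a ring $B$ are the $B[t]$-submodules $\Lambda\subseteq B[t]^m$ with quotient locally free of rank $d$ over $B$. Let $\sigma_i\colon Q^m_d\to Q^m_{d+1}$ multiply the $i$-th coordinate by $t$. For $\mathbf a\in\mathbb N^m$, let $Q_{\mathbf a}\cong Q^m_{|\mathbf a|}$ be the analogous scheme of submodules of $\bigoplus t^{-a_i}B[t]$ of colength $|\mathbf a|$. The inclusions among the $Q_{\mathbf a}$ are composites of the $\sigma_i$. Put
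\[
  Q_\infty=\bigcup_{\mathbf a}Q_{\mathbf a},\qquad L_m=\bigcup_dQ_{(d,0,\dots,0)}.
\]
Extending $\Lambda$ trivially across $\infty$ defines a map $Q_\infty\to\mathcal B_m$. Its fibre over a bundle $E$ on $\PP^1_B$ consists of the maps $E\to\OO^m$ over $\PP^1_B\sm0$ that agree with the trivialization along $\infty$. This is a nonempty affine space under a $B$-module, so $Q_\infty\simeq T_m$.

The inclusion $L_m\to Q_\infty$ is also an equivalence. To see this, localize and pass to a stalk. Each $Q_{\mathbf a}$ is carried into $L_m$ by a diagonal element of $\SL_m(k[t^{\pm1}])$. That element is a product of elementary matrices, so it acts on $Q_\infty$ by a map homotopic to the identity. Hence the inclusion is surjective on free homotopy classes of maps from finite complexes. It is injective on such classes because the $\sigma_i$ are conjugate under $\SL_m(k)$, and so are all homotopic to $\sigma_1$. Since the target is a connected $H$-space, the inclusion is an equivalence.

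\textbf{Step 3: a stratification.} Let $Z_l\subseteq Q^m_d$ be the locus where the projection of $\Lambda$ to the last coordinate is an ideal $\mathfrak a$ of colength $l$. Sending $\Lambda$ to $\Lambda'=\Lambda\cap B[t]^{m-1}$ and $\mathfrak a$ makes $Z_l$ a vector bundle over $Q^{m-1}_{d-l}\times\A^l$. So $Z_l$ is smooth of codimension $l(m-1)$, with normal bundle $\Hom(\Lambda',B[t]/\mathfrak a)$, and each union $Z_0\cup\dots\cup Z_l$ is open. The map $\sigma_1$ preserves the strata and is transverse to them, so we may pass to the colimit $L_m$. There, $Z_0\to L_m$ is equivalent to $T_{m-1}\to T_m$, and $Z_1\to L_m$ is equivalent to a translate of this map by $\operatorname{diag}(t^{-1},1,\dots,1,t)$.

For a motivic space $X$ over $T_m$, let $X^\flat$ be its fibre over the basepoint. Thus $L_m^\flat\simeq*$ and $Z_0^\flat\simeq Z_1^\flat\simeq F$. Colimits of motivic spaces are universal \cite[\S3]{Hoy}, so $(-)^\flat$ preserves them. It therefore preserves the purity equivalences: the deformation to the normal cone lies over the ambient scheme, and the proof of purity uses only Nisnevich descent and $\A^1$-invariance. It follows that $\Sigma F=L_m^\flat/Z_0^\flat$ has a filtration whose quotients are Thom spaces of rank $l(m-1)$ over $Z_l^\flat$, for $l\ge1$.

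The quotients with $l\ge2$ are $(2m-3)$-connected. The first is a Thom space of rank $m-1$ over the $(m-3)$-connected space $F$. The inclusion of one of its fibres therefore gives a map
\[
  S^{2m-2,m-1}\to\Sigma F
\]
with $(2m-4)$-connected cofibre.

\textbf{Step 4: conclusion.} This map and the suspension of the unit map are both isomorphisms on the lowest homotopy sheaf. Hence they both generate the free rank one $\GW(k)$-module $[S^{2m-2,m-1},\Sigma F]$, and they differ by a self-equivalence of the sphere. So the cofibre $C$ of the unit map has $(2m-4)$-connected suspension. As $C$ is simply connected, it is $(2m-5)$-connected by Morel's Hurewicz theorem. By the motivic Blakers--Massey theorem, in the form given in \cite[\S2.1]{Gant}, the unit map is $(2m-6)$-connected.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ada} J.~F. Adams, \emph{On the groups $J(X)$, II and III}, Topology 3 (1965), 137--171 and 193--222.

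\bibitem{AW} J.~F. Adams and G. Walker, \emph{On complex Stiefel manifolds}, Proc. Cambridge Philos. Soc. 61 (1965), 81--103.

\bibitem{AERY} A. Ananyevskiy, E. Elmanto, O. R\"ondigs and M. Yakerson, \emph{The motivic Adams conjecture}, arXiv:2310.00974.

\bibitem{ABH} A. Asok, T. Bachmann and M.~J. Hopkins, \emph{On $\PP^1$-stabilization in unstable motivic homotopy theory}, arXiv:2306.04631.

\bibitem{AHW} A. Asok, M. Hoyois and M. Wendt, \emph{Affine representability results in $\A^1$-homotopy theory, II: principal bundles and homogeneous spaces}, Geom. Topol. 22 (2018), 1181--1225.

\bibitem{AT} M.~F. Atiyah and J.~A. Todd, \emph{On complex Stiefel manifolds}, Proc. Cambridge Philos. Soc. 56 (1960), 342--353.

\bibitem{Bac1} T. Bachmann, \emph{Motivic and real \'etale stable homotopy theory}, Compos. Math. 154 (2018), 883--917.

\bibitem{Bac2} T. Bachmann, \emph{Affine Grassmannians in $\A^1$-homotopy theory}, Selecta Math. (N.S.) 25 (2019).

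\bibitem{BHop} T. Bachmann and M.~J. Hopkins, \emph{Motivic Eilenberg--Mac Lane spaces at the characteristic}, arXiv:2611.02320.

\bibitem{BHoy} T. Bachmann and M. Hoyois, \emph{Norms in motivic homotopy theory}, Ast\'erisque 425 (2021).

\bibitem{BG} J.~C. Becker and D.~H. Gottlieb, \emph{The transfer map and fiber bundles}, Topology 14 (1975), 1--12.

\bibitem{DI} D. Dugger and D.~C. Isaksen, \emph{Low dimensional Milnor--Witt stems over $\R$}, arXiv:1502.01007.

\bibitem{EK} E. Elmanto and A.~A. Khan, \emph{Perfection in motivic homotopy theory}, Proc. Lond. Math. Soc. 120 (2020), 28--38.

\bibitem{FH} J. Fasel and O. Haution, \emph{The stable Adams operations on Hermitian $K$-theory}, arXiv:2005.08871.

\bibitem{GPL} M. Gallauer and S. Pepin Lehalleur, \emph{Exponentiation of coefficient systems and exponential motives}, preprint, 2022.

\bibitem{Gant} S. Gant, \emph{The nonexistence of sections of Stiefel varieties and stably free modules}, arXiv:2509.07263.

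\bibitem{GW1} S. Gant and B. Williams, \emph{Free summands of stably free modules}, arXiv:2409.15445.

\bibitem{GW2} S. Gant and B. Williams, \emph{Motivic homotopy groups of spheres and free summands of stably free modules}, arXiv:2510.10033.

\bibitem{Hoy} M. Hoyois, \emph{The six operations in equivariant motivic homotopy theory}, Adv. Math. 305 (2017), 197--279.

\bibitem{James} I.~M. James, \emph{The topology of Stiefel manifolds}, London Math. Soc. Lecture Note Ser. 24, Cambridge Univ. Press, 1976.

\bibitem{Lam} T.~Y. Lam, \emph{Introduction to quadratic forms over fields}, Grad. Stud. Math. 67, Amer. Math. Soc., 2005.

\bibitem{Mit} S.~A. Mitchell, \emph{A filtration of the loops on $SU(n)$ by Schubert varieties}, Math. Z. 193 (1986), 347--362.

\bibitem{Mor} F. Morel, \emph{$\A^1$-algebraic topology over a field}, Lecture Notes in Math. 2052, Springer, 2012.

\bibitem{PW1} I. Panin and C. Walter, \emph{Quaternionic Grassmannians and Borel classes in algebraic geometry}, arXiv:1011.0649.

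\bibitem{PW2} I. Panin and C. Walter, \emph{On the motivic commutative ring spectrum $\mathbf{BO}$}, arXiv:1011.0650.

\bibitem{Pri} E. Primozic, \emph{On universal stably free modules in positive characteristic}, arXiv:2103.00825.

\bibitem{Ray} M. Raynaud, \emph{Modules projectifs universels}, Invent. Math. 6 (1968), 1--26.

\bibitem{Rio} J. Riou, \emph{Algebraic $K$-theory, $\A^1$-homotopy and Riemann--Roch theorems}, J. Topol. 3 (2010), 229--264.

\bibitem{SS} F. Sigrist and U. Suter, \emph{Cross-sections of symplectic Stiefel manifolds}, Trans. Amer. Math. Soc. 184 (1973), 247--259.

\end{thebibliography}

\end{document}
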